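\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hord}{H-ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\In}{In}
\newcommand{\calo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
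\newcommand{\id}[1]{\langle #1\rangle}

\title{Monoidal transforms beyond the strong monomial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benito and Villamayor attach an inductive function and a monomial algebra to a sequence of monoidal transformations of a hypersurface. They show that the points of highest multiplicity can be removed combinatorially when the function equals the order of the algebra. This is the strong monomial case.

We replace this equality by an inequality. It suffices that the difference of the two sides be smaller than an explicit positive number, read off from the combinatorial resolution. This number is optimal for every monomial algebra and every combinatorial resolution. The theorem holds for Rees algebras on any excellent regular scheme, mixed characteristic included, with any $\tau$-invariant and with no hypothesis on elimination algebras.
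\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\begin{parrafo}
Let $X=V(f)$ be a hypersurface of highest multiplicity $n$ in a regular scheme $V$. One would like to remove its $n$-fold points by blowing up regular centers made of $n$-fold points. This amounts to resolving the Rees algebra $\G=\calo_V[fW^n]$. In characteristic zero the last stage of such a resolution is combinatorial: it is governed by a monomial in the exceptional hypersurfaces. This paper asks how close to a monomial a singularity must be, in any characteristic, for that stage to succeed.
\end{parrafo}

\begin{parrafo}
For $V$ smooth over a perfect field, Benito and Villamayor \cite{BeV1} associate two objects with a sequence of transformations of $\G$. One is a function on the singular locus, written $v\text{-}ord^{(d-1)}$ there and $\Hord$ here. The other is the \emph{tight monomial algebra} $\M$. The difference
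$$\rho(x)=\Hord(x)-\ord(\M)(x)$$
is non-negative, and we call it the \emph{defect}. In the \emph{strong monomial case} the elimination algebra is monomial, as can be arranged by \cite{BrV}, and $\rho=0$ at all closed singular points. The main result of \cite{BeV1} is that a combinatorial resolution of $\M$ then removes the singular points with $\tau=1$.

In \cite{BeV2} the same authors eliminate $e\le\tau$ variables at once and obtain a resolution. They again assume a perfect field, a monomial elimination algebra and an exact equality. Kawanoue and Matsuki \cite{KM} treat defect zero and $\tau=1$ for idealistic filtrations. Over an excellent regular local ring, Cossart and Piltant \cite{CP} lower the multiplicity combinatorially for purely inseparable and cyclic coverings of degree $p$ whose invariant $\omega$ vanishes. For surfaces, Hauser and Perlega use a second terminal case, the small residual case (\cite{Pe}, \cite{HP2}).
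\end{parrafo}

\begin{parrafo}{\bf Main results of this work.}
Let $V$ be an excellent regular scheme, and let $\G$ be a Rees algebra with $\tau\ge e\geq 1$ and without singular points of codimension $e$.
\begin{enumerate}
\item We define $\Hord$ and $\M$ without projections, and prove that $\M$ has monomial contact with the transform of $\G$ in the Zariski local rings (Main Theorem 1, \ref{MT1}).

\item Every combinatorial resolution $\Sigma$ of $\M$ lifts to a permissible sequence. It leaves no singular point over $x$ as soon as
$$\rho(x)<\varepsilon_\Sigma(x):=\min_{q\mapsto x}\frac{1-\ord(\M_N)(q)}{\kappa(q)}$$
(Main Theorem 2, \ref{MT2}). Here $q$ runs over the points above $x$ at the end of $\Sigma$, $\M_N$ is the last transform of $\M$, and $\kappa(q)$ is the highest multiplicity at $q$ of the total transform of one of the original exceptional hypersurfaces. The number $\varepsilon_\Sigma(x)$ is always positive.

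\item If $\rho(x)=\varepsilon_\Sigma(x)$ and $k(x)$ is perfect, then $\tau>e$ at the singular points that remain over $x$.

\item The bounds in (2) and (3) are optimal for every $\M$ and every $\Sigma$ (Theorem \ref{sharp}).
\end{enumerate}
The theorem of \cite{BeV1} is the case $\rho=0$, $e=1$ of (2), over a perfect field.

We do not prove that small defect can always be reached, so the general simplification problem is not settled here. One may also ask for a bound on $\rho$, independent of $\M$, which guarantees some resolution. Proposition \ref{universal} shows that such a bound would already resolve every Rees algebra.
\end{parrafo}

\begin{parrafo}{\bf Differences with the case of defect zero.}
The proof in \cite{BeV1} carries the equality $\rho=0$ through each blow-up. A positive defect is much harder to follow: $\Hord$ is not upper semi-continuous, and the defect can grow without bound along permissible sequences \cite{HP1}. We look at the defect only once, at the starting point $x$. It gives a vertex of Hironaka's polyhedron which lies close to $\M$ and cannot be cleaned away. We degenerate $\G$, together with the whole sequence of blow-ups, to the initial algebra at that vertex. By properness, a surviving singular point would survive in the limit, where a torus action rules it out.
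\end{parrafo}

\begin{parrafo}{\bf Organization and further comments.}

\noindent{\sf Part I.} Sections \ref{s2} to \ref{s4} introduce \emph{frames}, which take the place of $p$-presentations, and describe their cleaning and their transforms. The two Main Theorems are stated in Section \ref{s5}, which can be read first.

\noindent{\sf Part II.} Section \ref{s6} contains the degeneration argument. Section \ref{s7} studies what happens at the bound and beyond it.

\noindent{\sf Part III.} The Main Theorems are deduced here.
\end{parrafo}

\begin{parrafo}{\bf Final comments.}
The tight monomial algebra, monomial contact and the inductive plan of the proof of Main Theorem 1 come from \cite{BeV1}. Polyhedra, solvable vertices and their cleaning are due to Hironaka \cite{H2}, and Schober \cite{Sch} developed them for idealistic exponents. Section \ref{s3} is a version of that theory, in which $\Hord$ is Hironaka's $\delta$. The facts on $\tau$ in Section \ref{s2} are classical in substance, and the reduction to curves in Corollary \ref{semi} is Bennett's \cite{Be}. We prove them in the form that we need. The degeneration is the deformation to a weighted normal cone.

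Perry and Schreieder \cite{PS} sketch a proof of resolution of singularities in large characteristic, and report an announcement for all characteristics. We use neither. Our question is about a prescribed sequence of centers inside the singular locus of a Rees algebra.
\end{parrafo}

\part{Inductive functions and monomial contact on regular schemes.}

\section{Rees algebras, transversality and frames.}\label{s2}

\begin{parrafo}
In this section we express transversality in terms of tangent spaces alone. Throughout, $V$ is a Noetherian excellent regular scheme and $E=\{H_1,\dots,H_r\}$ is a set of regular hypersurfaces with normal crossings. An integer $e\ge1$ is fixed. A Rees algebra is written locally as $\G=\calo_V[f_jW^{n_j}]_j$, with finitely many generators and $n_j\ge1$. Its singular locus
$$\Sing(\G)=\{x\mid \nu_x(f_j)\ge n_j\text{ for all }j\}$$
is closed, since the order $\nu_x$ is upper semi-continuous \cite[Ch.~III, \S3]{H1}. Pull-back by a morphism of regular schemes does not lower orders. It preserves them if the morphism is flat with regular fibers.

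A \emph{permissible center} is a regular closed subscheme $C\subset\Sing(\G)$ having normal crossings with $E$. On the blow-up $V_1$ of $C$, the transform $\G_1$ is generated by the elements $t^{-n_j}f_jW^{n_j}$, where $t=0$ is the exceptional hypersurface. The set $E_1$ consists of this hypersurface and of the strict transforms of the $H_i$, which keep their names. A \emph{resolution} is a sequence of such transformations ending with empty singular locus.
\end{parrafo}

\begin{parrafo}\label{tau}{\bf The $\tau$-invariant.}
Let $F=(F_j)$ be forms of degrees $n_j$, possibly zero, in $d$ variables over a field. Let $\Omega$ be an algebraically closed extension, enlarged whenever needed. Set
$$\LL(F)=\{a\in\Omega^d\mid F_j(X+a)=F_j(X)\text{ for all }j\}.$$
This is a linear subspace. It is also the set of points where each $F_j$ has order at least $n_j$. Its equations are the coefficients of $X^B$ in $F_j(X+a)$, for $|B|<n_j$, and these are homogeneous in $a$. Semi-continuity of fiber dimension for projective morphisms gives:
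\begin{enumerate}
\item[{\bf P1)}] If the $F_j$ have coefficients in a local ring $D$, the dimension of $\LL(F)$ over any field which is a $D$-algebra is at most its dimension over the residue field.
\end{enumerate}

For $x\in\Sing(\G)$, let $\In_x(f_j)$ be the class of $f_j$ in $\mm_x^{n_j}/\mm_x^{n_j+1}$. It is a form on $\T_x=(\mm_x/\mm_x^2)^*\otimes_{k(x)}\Omega$. Let $\LL_x\subset\T_x$ be the subspace attached to these forms, and let $\tau(x)$ be its codimension. They do not depend on the generators. Note that $\tau$ is computed over $\Omega$, also when $k(x)$ is not perfect.
\begin{enumerate}
\item[{\bf P2)}] Let $\phi:(V',x')\to(V,x)$ be a morphism of regular schemes. The initial forms of $\phi^*\G$ at $x'$ are $\In_x(f_j)\circ d\phi$. Hence $d\phi^{-1}(\LL_x)\subset\LL_{x'}$ and $\tau(x')\le\tau(x)$, with equality if $\phi$ is smooth.
\end{enumerate}

We say that $E$ is \emph{transversal} to $\G$ at $x$ if some subspace $S\subset\T_x$ of dimension $e$ is tangent to every $H_i$ through $x$ and satisfies $S\cap\LL_x=0$. Such an $S$ can be chosen rational over $k(x)$, by completing a basis of $\LL_x\cap\bigcap\T_xH_i$ with rational vectors of $\bigcap\T_xH_i$. For $E=\emptyset$ the condition is $\tau(x)\ge e$.
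\end{parrafo}

\begin{lemma}\label{near}
Let $C$ be a permissible center, and let $x'\in\Sing(\G_1)$ lie over $x\in C$. Regard $\Phi_j=\In_x(f_j)$ as a form on $\mathbb V=\T_x/\T_xC$, and let $a\in\mathbb V$ represent a geometric point at $x'$. Then $a\in\LL(\Phi)$. If $E$ is transversal at $x$, then $E_1$ is transversal at $x'$. In particular $\tau(x')\ge\tau(x)$.
\end{lemma}

\begin{proof}
Since $f_j\in I(C)^{n_j}$, the $\Phi_j$ are indeed forms on $\mathbb V$, and $\T_xC\subset\LL_x$. Take a rational linear form $X_1$ with $X_1(a)\neq0$, and scale $a$ so that $X_1(a)=1$. The affine hyperplane $\{X_1=1\}$ over $\Omega$ has a natural morphism $\phi$ to $V_1$. It sends $a$ to $x'$, and the generators of $\G_1$ pull back to the restrictions of the $\Phi_j$. These restrictions have order at least $n_j$ at $a$. By homogeneity $a\in\LL(\Phi)$.

Let $S$ be a rational subspace as in \ref{tau}. It injects into $\mathbb V$, where it meets $\LL(\Phi)$ trivially. So $a\notin S$, and we can choose $X_1$ vanishing on $S$. The initial forms of $\phi^*\G_1$ at $a$ are the restrictions of the $\Phi_j$ to $\ker X_1$. As $\mathbb V=\ker X_1\oplus\Omega a$ with $a\in\LL(\Phi)$, their subspace $\LL$ is $\LL(\Phi)\cap\ker X_1$. By P2), $d\phi(S)$ has dimension $e$ and meets $\LL_{x'}$ trivially. Each hypersurface of $E_1$ through $x'$ contains $\phi(a+S)$, so it is tangent to $d\phi(S)$. For the last assertion take $E=\emptyset$ and $e=\tau(x)$.
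\end{proof}

\begin{corollary}\label{semi}
If $y\in\Sing(\G)$ and $x\in\overline{\{y\}}$, then $\tau(x)\le\tau(y)$.
\end{corollary}

\begin{proof}
If $C=\overline{\{y\}}$ is regular at $x$, apply P1) to the classes of the $f_j$ in the graded ring of $I(C)$. In general, a saturated chain of primes reduces us to $V=\Spec\calo_{V,x}$ and $\dim C=1$. By excellence, finitely many blow-ups of closed points of the strict transforms of $C$ make it regular. These points are singular, and $\tau$ does not decrease along the way by Lemma \ref{near}.
\end{proof}

\begin{definition}
A \emph{frame} at $x\in\Sing(\G)$ is a regular system of parameters $(z,u)=(z_1,\dots,z_e,u_1,\dots,u_m)$ of $\calo_{V,x}$ such that:
\begin{enumerate}
\item[i)] each $H_i$ through $x$ is defined by one of the $u_l$, which is then called \emph{exceptional};
\item[ii)] the forms $F_j(Z)=\In_x(f_j)(Z,0)$ satisfy $\LL(F)=0$.
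\end{enumerate}
\end{definition}

\begin{remark}\label{frames}
(1) In a frame, the subspace $\{U=0\}$ meets $\LL_x$ trivially. Conversely, if $\tau(x)=e$ and $E$ is transversal at $x$, then $\T_x=S\oplus\LL_x$, and a frame is obtained by choosing $u$ with $S=\{U=0\}$.

(2) A change $z\mapsto z-\theta$ with $\theta_i\in\id u$ gives a frame with the same forms $F_j$.

(3) Write $u_I=(u_i)_{i\in I}$. If $\{z=u_I=0\}\subset\Sing(\G)$, then $(z,u_I)$ is a frame at the generic point of this subscheme, by P1).
\end{remark}

\section{Invariants defined in terms of frames.}\label{s3}

\begin{parrafo}\label{poly}
Here we define the inductive function and extract from it a vertex which survives cleaning. Fix $x\in\Sing(\G)$, and write $(R,\mm,k)$ for its local ring.

Given a regular system of parameters $(z,u)$, each $f\in R$ is a finite sum of terms $c\,z^Bu^A$, with units $c$ and pairwise incomparable exponents $(B,A)$. The exponents and the residues $\bar c\in k$ are unique, and $f$ lies in an ideal generated by monomials if and only if all its terms do (\cite{H2}, \cite[\S2.1]{CP}). If the parameters are given non-negative weights, the associated graded ring is a polynomial ring over the quotient of $R$ by the parameters of positive weight.

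The \emph{polyhedron} $\Delta(z)\subset\R^m_{\ge0}$ is the convex hull of the sets
$$\frac{A}{n_j-|B|}+\R^m_{\ge0},$$
taken over the terms of the $f_j$ with $|B|<n_j$. Give weight $w_0$ to each $z_i$ and weights $w$ to $u$. Then every $f_j$ has weight at least $n_jw_0$ if and only if $w\cdot a\ge w_0$ on $\Delta(z)$. So $\Delta(z)$ does not depend on the generators, and is unchanged by integral extensions of $\G$.
\end{parrafo}

\begin{definition}
Suppose $\tau(x)\ge e$. If $y=(y_1,\dots,y_e)$ is part of a regular system of parameters, its \emph{slope} is the supremum of the numbers $\delta\ge1$ such that
$$f_j\in\sum_{b=0}^{n_j}\id y^b\,\mm^{\lceil(n_j-b)\delta\rceil}\quad\text{for all }j.$$
We define $\Hord(x)$ as the supremum of the slopes of all such $y$.
\end{definition}

The slope of $z$ is the minimum of $|a|=\sum a_i$ on $\Delta(z)$. If $\Hord(x)>1$, the initial forms are polynomials in $e$ linear forms, so $\tau(x)=e$.

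\begin{lemma}\label{compare}
Let $(z,u)$ be a frame of slope $\delta$, and let $y$ have slope $\delta'>1$. Infinite slopes are allowed.
\begin{enumerate}
\item[i)] $\id y=\id{z-\theta}$ with $\theta_i\in\id u^{\lceil\min(\delta,\delta')\rceil}$, where $\id u^\infty=0$.
\item[ii)] If $\delta<\delta'$, then $\delta$ is an integer. For the weights $\delta$ on $z$ and $1$ on $u$, the class of $f_j$ in weight $n_j\delta$ is $F_j(Z-\lambda)$, where $\lambda\in k[U]^e$ is non-zero and homogeneous of degree $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\In_x(f_j)$ are polynomials in the linear forms $Y_i=\In_x(y_i)$. Since $\LL(F)=0$, the forms $Y_i(Z,0)$ are independent, so $(y,u)$ is a regular system of parameters. Let $\gamma$ be the least order of the $z_i$ in $R/\id y$. If $\gamma=\infty$, then $\id y=\id z$ and there is nothing to prove. Otherwise choose $\theta_i\in\id u^\gamma$ with $z_i-\theta_i\in\id y$. These elements generate $\id y$, so we may assume $y=z-\theta$.

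Give weight $1$ to $u$ and weight $\gamma_0=\min(\gamma,\delta)$ to $z$. The same filtration is obtained with $y$ in place of $z$. Let $\lambda\in k[U]^e$ be the class of $\theta$ in weight $\gamma_0$. It is non-zero exactly when $\gamma_0=\gamma$. If $\gamma_0<\delta'$, the class of $f_j$ in weight $n_j\gamma_0$ is a form in $Z-\lambda$. Setting $U=0$ shows that it is $F_j(Z-\lambda)$.

If $\gamma<\min(\delta,\delta')$, this class is also $F_j(Z)$, and $\lambda\ne0$. This contradicts $\LL(F)=0$ and proves i). If $\delta<\delta'$, then $\gamma_0=\delta$ by what we just proved. As $\delta$ is the slope of $z$, some class differs from $F_j(Z)$. So $\lambda\ne0$ and $\delta=\gamma$.
\end{proof}

\begin{corollary}\label{finite}
If $\tau(x)\ge e$ and $\Sing(\G)$ has no point of codimension at most $e$, then $\Hord(x)$ is finite, rational and attained.
\end{corollary}

\begin{proof}
All finite slopes lie in $\frac1{n!}\Z$, where $n=\max n_j$. So it suffices to exclude $\Hord(x)=\infty$. In that case $\tau(x)=e$, and there is a frame for $E=\emptyset$. By Lemma \ref{compare}, either some frame has infinite slope, or there are frames $(z^{(i)},u)$ of slopes $\delta_i\to\infty$ with $z^{(i+1)}\equiv z^{(i)}$ modulo $\id u^{\delta_i}$. In both cases the completion $\widehat R$ has a frame $(\widehat z,u)$ with $f_j\in\id{\widehat z}^{n_j}$. The prime $\id{\widehat z}\cap R$ has height at most $e$. It lies in $\Sing(\G)$, because the formal fibers of $R$ are regular. This is a contradiction.
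\end{proof}

\begin{remark}
For $e=1$, in the setting of \cite{BeV1}, $\Hord$ is the function $v\text{-}ord^{(d-1)}$. Indeed, a $p$-presentation which is well-adapted at a singular point gives a frame with the same slope. If this slope were not maximal, Lemma \ref{compare} ii) would show that the elimination algebra has larger order and that the class of $f_{p^c}$ is $(Z-\lambda)^{p^c}$, where $p^c$ is the degree of the presentation. This is case B3) of \cite{BeV1}, which is excluded.

The \'etale extensions used there do not change $\Hord$. In fact, the $\lambda$ of Lemma \ref{compare} ii) is unique, so it descends along a separable extension of $k$, and subtracting a lift of it from $z$ raises the slope. The same argument applies to the presentations of \cite{BeV2} for $e>1$.
\end{remark}

\begin{definition}
Let $(z,u)$ be a frame and $v$ a vertex of $\Delta(z)$. Set
$$P^v_j(Z,U)=F_j(Z)+\sum\bar c\,Z^BU^{A},$$
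where the sum is over the terms of $f_j$ with $|B|<n_j$ and $A=(n_j-|B|)v$. This sum is non-zero for some $j$. The vertex is \emph{solvable} if $v\in\Z^m$ and there is $\lambda\in k^e$ with $P^v_j(Z,1,\dots,1)=F_j(Z-\lambda)$ for all $j$. In that case $P^v_j=F_j(Z-\lambda U^v)$.
\end{definition}

\begin{proposition}[Cleaning]\label{clean}
Assume $\Hord(x)<\infty$. For every frame $(z,u)$ there is a frame $(z',u)$ such that $\Delta(z')\subset\Delta(z)$ and $\Delta(z')$ has a non-solvable vertex $v$ with $|v|\le\Hord(x)$.
\end{proposition}

\begin{proof}
Take a vertex $v$ with $|v|$ minimal, so that $1\le|v|\le\Hord(x)$. If it is solvable, lift $\lambda$ to $R^e$ and set $z'=z-\lambda u^v$. Let $w$ be positive weights and $w_0=\min_{\Delta(z)}w\cdot a$. Since $w\cdot v\ge w_0$, the weights $(w_0,w)$ define the same filtration in both frames. Hence $\Delta(z')\subset\Delta(z)$. If the minimum is attained only at $v$, the class of $f_j$ is $F_j(Z')$, so $v\notin\Delta(z')$. Each step thus removes a lattice point with $|v|\le\Hord(x)$, and the process stops.
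\end{proof}

\begin{definition}\label{contact}
For $h_i\in\Q_{\ge0}$ with common denominator $s$, we write $\M=\prod I(H_i)^{h_i}$ for the \emph{monomial algebra} $\calo_V[\prod I(H_i)^{sh_i}W^s]$. Its support is the union of the $H_i$ with $h_i>0$, and $\ord(\M)(x)=\sum_{H_i\ni x}h_i$.

In a frame we collect the exponents in a vector $h\in\Q^m_{\geq 0}$, with zeros at the non-exceptional coordinates. The frame is \emph{compatible} with $\M$ if $\Delta(z)\subset h+\R^m_{\ge0}$, that is, if
\begin{equation}\label{star}
f_j\in\sum_{b=0}^{n_j}\id z^b\,u^{\lceil(n_j-b)h\rceil}\quad\text{for all }j.
\end{equation}
This says that $\G\subset\id zW\odot\M$ up to integral closure. We say that $\M$ has \emph{monomial contact} with $\G$ if there is a compatible frame at every point of $\Sing(\G)\cap\Supp\M$. The \emph{defect} is then
$$\rho(x)=\Hord(x)-\ord(\M)(x)\ge0.$$
\end{definition}

Condition (\ref{star}) is preserved when multiples of $u^{\lceil h\rceil}$ are added to the $z_i$.

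\section{Transformations of frames.}\label{s4}

\begin{parrafo}\label{charts}
We now follow a compatible frame through one blow-up. Let $V=\Spec R$, with closed point $x$, and let $(z,u)$ be a frame compatible with $\M$. For $I\subset\{1,\dots,m\}$ set $|a_I|=\sum_{i\in I}a_i$ and
$$C=\{z=u_I=0\},\qquad\delta_I=\min_{a\in\Delta(z)}|a_I|.$$
Then $C$ is permissible if and only if $\delta_I\ge1$, which we assume. The number $\delta_I$ is the slope of $z$ at the generic point of $C$, because ideals generated by monomials in $(z,u_I)$ are contracted from that local ring.

For $i\in I$, the $u_i$-chart $\mathcal U_i$ of the blow-up has coordinates $z'=z/u_i$, $u'_l=u_l/u_i$ for $l\in I\setminus\{i\}$, and $u'_l=u_l$ otherwise. A term $c\,z^Bu^A$ of $f_j$ becomes $c\,z'^Bu'^{A'}$, where $A'_i=|A_I|+|B|-n_j$ and the other exponents are unchanged. The corresponding points of the polyhedron move by the rule
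\begin{equation}\label{rule}
a'_i=|a_I|-1,\qquad a'_l=a_l\quad(l\ne i).
\end{equation}
Let $\M_1$ have the old exponents on the strict transforms, and any rational exponent in $[0,\delta_I-1]$ on the new hypersurface. By (\ref{rule}), condition (\ref{star}) holds on all of $\mathcal U_i$ for $\G_1$, $\M_1$ and $(z',u')$.
\end{parrafo}

\begin{proposition}\label{transform}
In this setting:
\begin{enumerate}
\item[i)] Every $x'\in\Sing(\G_1)$ over $x$ lies in some $\mathcal U_i$, $i\in I$.
\item[ii)] If moreover $x'\in\Supp\M_1$, then $z'$ extends to a frame at $x'$ compatible with $\M_1$.
\item[iii)] $\Sing(\G)\cap\{u_I=0\}=C$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The vector $a$ of Lemma \ref{near} lies in $\LL(\Phi)$, so its $U$-part is non-zero.

ii) Let $u'_l$ vanish at $x'$ and have positive exponent in $\M_1$. Modulo $u'_l$, the terms with $|B|<n_j$ disappear. Hence the transform of $f_j$ is congruent to a lift of $F_j(z')$ modulo $\id{u'_l}+\mm\id{z'}^{n_j}$. The ideal $\id{u'_l}+\mm$ defines in $\mathcal U_i$ an affine space over $k$, with the $z'$ among its coordinates. Restricting to it, we get $z'(x')\in\LL(F)=0$.

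The product of the coordinates $z',u'$ defines a divisor with normal crossings. So those which vanish at $x'$ extend to a regular system of parameters $(z',u'')$. By the same congruence, its forms in $Z'$ are again the $F_j$. It is therefore a frame, and it satisfies (\ref{star}).

iii) By properness, a point of the left side outside $C$ would specialize, in $V_1$, to a singular point over $x$ on the strict transform of $\{u_I=0\}$. But this strict transform meets no $\mathcal U_i$.
\end{proof}

\section{Statement of the two Main Theorems.}\label{s5}

\begin{parrafo}\label{tight}
The standing hypothesis on a Rees algebra $\G$ is:
\begin{center}
{\bf (H)}\quad $\tau\ge e$ along $\Sing(\G)$, and $\Sing(\G)$ has no point of codimension $e$.
\end{center}
For $e=1$ it holds for $\calo_V[fW^n]$, when $f$ is reduced and of highest multiplicity $n\geq2$.

Assume (H), start with $E=\emptyset$, and consider permissible transformations
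\begin{equation}\label{seq}
(V,\G)\longleftarrow(V_1,\G_1)\longleftarrow\cdots\longleftarrow(V_r,\G_r)
\end{equation}
with irreducible centers. Let $\xi_i\in V_{i-1}$ be the generic point of the $i$-th center. By Lemma \ref{near}, $E_i$ is transversal to $\G_i$ at every singular point. In particular, a singular point on $E_i$ has codimension greater than $e$. So each $\G_i$ satisfies (H), and $\Hord$ is finite by Corollary \ref{finite}. As in \cite{BeV1}, the \emph{tight monomial algebra} of (\ref{seq}) is
$$\prod_{i=1}^rI(H_i)^{h_i},\qquad h_i=\Hord(\xi_i)-1.$$
\end{parrafo}

\begin{theorem}[{\bf Main Theorem 1}]\label{MT1}
The tight monomial algebra of {\rm(\ref{seq})} has monomial contact with $\G_r$.
\end{theorem}

\begin{parrafo}\label{comb}
A \emph{combinatorial resolution} $\Sigma$ of a monomial algebra $\M$ is a resolution $V=Y_0\leftarrow\dots\leftarrow Y_N$ of $\M$ in which the center in $Y_\ell$ is an intersection $\bigcap_{i\in I_\ell}H_i$ with $\sum_{i\in I_\ell}h_i\ge1$. The new hypersurface has exponent $\sum_{i\in I_\ell}h_i-1$. Such resolutions always exist, by the characteristic-free algorithm for the monomial case \cite{EV}.

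Let $\M_N$ be the last transform. For $q\in Y_N$ and $x\in V$ set
$$\kappa(q)=\max\big\{1,\ \nu_q(I(H_1)\calo_{Y_N}),\dots,\nu_q(I(H_r)\calo_{Y_N})\big\},\qquad
\varepsilon_\Sigma(x)=\min_{q\mapsto x}\frac{1-\ord(\M_N)(q)}{\kappa(q)}.$$
The numerators are at least $1/s$, and each blow-up at most doubles the degree of a monomial. Hence $\varepsilon_\Sigma(x)\ge 1/(2^Ns)>0$.

The \emph{lifting} of $\Sigma$ to a Rees algebra $\G$ on $V$ is the sequence $(V,\G)\leftarrow\dots\leftarrow(V_N,\G_N)$ whose centers are the reduced subschemes
$$\Sing(\G_\ell)\cap\bigcap_{i\in I_\ell}H_i\ \subset V_\ell.$$
Exceptional hypersurfaces are numbered in the same way in both sequences, and carry the same exponents.
\end{parrafo}

\begin{theorem}[{\bf Main Theorem 2}]\label{MT2}
Let $\G$ satisfy {\rm(H)}, let $\M$ have monomial contact with $\G$, and let $\Sigma$ be a combinatorial resolution of $\M$. Let $x\in\Sing(\G)$.
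\begin{enumerate}
\item All centers of the lifting of $\Sigma$ are permissible.
\item If $\rho(x)<\varepsilon_\Sigma(x)$, then $\Sing(\G_N)$ has no point over $x$. If this inequality holds at all closed points of $\Sing(\G)$, the lifting is a resolution of $\G$.
\item If $\rho(x)\le\varepsilon_\Sigma(x)$ and $k(x)$ is perfect, then $\tau>e$ at every point of $\Sing(\G_N)$ over $x$.
\end{enumerate}
\end{theorem}

By Main Theorem 1 this applies to $\G_r$ and its tight monomial algebra, after any sequence (\ref{seq}).

\begin{remark}
Suppose that two hypersurfaces pass through $x$, both with exponent $\frac12$, and that $\Sigma$ blows up their intersection. Then $\varepsilon_\Sigma(x)=\frac14$. For instance, take
$$f=z^{16}+2^8u^8g,\qquad g\in\Z_2[u,y_1,\dots,y_d],$$
at the point $\id{2,z,u,y}$, where $g$ is any element of order $1$, $2$ or $3$. The slope $1+\nu(g)/16$ is not an integer, so it equals $\Hord$ by Lemma \ref{compare}. The defect is $\nu(g)/16<\frac14$, and the theorem applies.
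\end{remark}

\part{The case of small defect.}

\section{Degeneration to a vertex.}\label{s6}

\begin{parrafo}\label{local}
In this section we describe the lifting in a frame, and show that one vertex controls its outcome. Let $V=\Spec R$, with closed point $x$. Fix a frame $(z,u)$ compatible with $\M$ and a combinatorial resolution $\Sigma$ of $\M$.

Define the \emph{local sequence} by blowing up $C_\ell=\mathcal Z_\ell\cap\bigcap_{i\in I_\ell}H_i$, where $\mathcal Z_\ell$ is the strict transform of $\{z=0\}$. We obtain charts $\mathcal U_\sigma$ covering $\mathcal Z_\ell$ as follows. Start with $V$. At each step, replace every chart met by the center by its charts $\mathcal U_i$ of \ref{charts}.

Each $\mathcal U_\sigma$ has coordinates $(z_\sigma,u_\sigma)$. In it, $u_i$ is a monomial in $u_\sigma$, of some degree $\deg_\sigma(u_i)$. Composing the maps (\ref{rule}) gives an affine map $a\mapsto a_\sigma$, which restricts to a bijection of $\Z^m$. The exponents of $\M_\ell$ in the chart are $h_\sigma$, and (\ref{star}) holds on all of $\mathcal U_\sigma$. In particular $C_\ell$ is permissible. The linear part of $a\mapsto a_\sigma$ is the pull-back of monomials, so
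\begin{equation}\label{degree}
|a_\sigma|=|h_\sigma|+\sum_i(a_i-h_i)\deg_\sigma(u_i).
\end{equation}

The same choices of charts give a covering of $Y_N$. At the origin $q_\sigma$ of such a chart, $\ord(\M_N)=|h_\sigma|$ and $\kappa=\max_i\deg_\sigma(u_i)$. These are the largest values of both functions on the chart. Hence
\begin{equation}\label{eps}
\varepsilon_\Sigma(x)=\min_{\sigma,i}\frac{1-|h_\sigma|}{\deg_\sigma(u_i)},
\end{equation}
where $\sigma$ runs over the charts of the last stage.
\end{parrafo}

\begin{lemma}\label{lift}
The local sequence is the lifting of $\Sigma$. Every point of $\Sing(\G_\ell)$ over $x$ lies in a chart $\mathcal U_\sigma$, and if it lies in $\Supp\M_\ell$, then $z_\sigma$ extends to a compatible frame there.
\end{lemma}

\begin{proof}
Assume the statement on points at stage $\ell$. Every point of the closed set $\Sing(\G_\ell)\cap\bigcap_{i\in I_\ell}H_i$ specializes to a point of this set over $x$. The latter lies in $\Supp\M_\ell$. By Proposition \ref{transform} iii), the set is $C_\ell$.

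A singular point at stage $\ell+1$ maps to a singular point $x_\ell$. If $x_\ell\in C_\ell$, apply Proposition \ref{transform} i) and ii) at $x_\ell$. Otherwise some $H_i$ with $i\in I_\ell$ misses $x_\ell$. The point then lies in a chart of the next stage, in which $z_\sigma$ has only been multiplied by a unit.
\end{proof}

\begin{lemma}\label{degen}
Let $v$ be a vertex of $\Delta(z)$, and let $\G^0$ be the algebra generated by the $P^v_jW^{n_j}$ on $\A^{e+m}_k$. Apply to it the sequence of \ref{local} in the coordinates $(Z,U)$. For each $x'\in\Sing(\G_N)$ over $x$, there is $y_0\in\Sing(\G^0_N)$ over the origin with $\tau(y_0)\le\tau(x')$.
\end{lemma}

\begin{proof}
Choose $w\in\Z^m_{>0}$ such that $w\cdot a$ attains its minimum on $\Delta(z)$ only at $v$, and such that $w_0=w\cdot v$ is an integer. Set
$$\widetilde R=R[t,Z,U]\big/\id{z_i-t^{w_0}Z_i,\ u_l-t^{w_l}U_l}.$$
Then $\widetilde R[t^{-1}]=R[t,t^{-1}]$ and $\widetilde R/\id t=k[Z,U]$. Together with $t$, the $e+m$ relations generate $\id{t,z,u}$. So these $e+m+1$ elements are part of a regular system of parameters at any prime containing them. It follows that $\widetilde R$ is regular, and that $t\prod Z_i\prod U_l$ defines a divisor with normal crossings.

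Let $\widetilde\G$ be generated in degrees $n_j$ by the elements
$$t^{-n_jw_0}f_j=\sum c\ t^{\,w\cdot A-(n_j-|B|)w_0}\,Z^BU^A\ \in\widetilde R.$$
They reduce to $P^v_j$ modulo $t$, and they satisfy (\ref{star}) in $(Z,U)$. Hence the sequence of \ref{local}, performed on $\Spec\widetilde R$ in these coordinates, is permissible for $\widetilde\G$. Over $t\ne0$ it is the product of the sequence for $\G$ with $\mathbb G_m$. Its centers are transversal to $t=0$, so over $t=0$ it is the sequence for $\G^0$.

Let $y$ be the generic point of $x'\times\mathbb G_m$. It lies in $\Sing(\widetilde\G_N)$, and it maps to the generic point of the line $\{Z=U=0\}=\Spec k[t]$. By properness, $y$ specializes to a point $y_0$ over the point $t=0$ of this line. Then $y_0$ is singular for $\widetilde\G_N$, and hence for its restriction $\G^0_N$. By P2) and Corollary \ref{semi},
$$\tau_{\G^0_N}(y_0)\le\tau_{\widetilde\G_N}(y_0)\le\tau_{\widetilde\G_N}(y)=\tau_{\G_N}(x').\qedhere$$
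\end{proof}

\begin{lemma}\label{rational}
Let $Q_j\in k[Z]$ be equal to $F_j$ plus terms of degree less than $n_j$, where $\LL(F)=0$. If $\nu_y(Q_j)\ge n_j$ for all $j$ at some point $y\in\A^e_k$, then $Q_j=F_j(Z-\lambda)$ for all $j$ and some $\lambda\in k^e$.
\end{lemma}

\begin{proof}
We may take $y$ closed. Let $\phi:\A^e_{\bar k}\to\A^e_k$ be the projection, and let $\lambda$ lie over $y$. Then $Q_j$ has order at least $n_j$ at $\lambda$, so $Q_j=F_j(Z-\lambda)$. Since $\LL(F)=0$, there is only one such $\lambda$. By P2), $\ker d\phi\subset\LL(F)=0$. This kernel is the tangent space of the fiber $\Spec(k(y)\otimes_k\bar k)$. So the fiber is one reduced point, and $k(y)=k$.
\end{proof}

\begin{theorem}\label{vertex}
Let $v$ be a non-solvable vertex of $\Delta(z)$.
\begin{enumerate}
\item[i)] If $|v_\sigma|<1$ for all charts of the last stage, then $\Sing(\G_N)$ has no point over $x$.
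\item[ii)] If $|v_\sigma|\le1$ for all these charts and $k$ is perfect, then $\tau>e$ at all points of $\Sing(\G_N)$ over $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{degen}, it suffices to consider a point $y_0\in\Sing(\G^0_N)$ over the origin. At the origin, $(Z,U)$ is a compatible frame for $\G^0$. So $y_0$ lies in a chart $\mathcal U_\sigma$, by Lemma \ref{lift}. This chart is an affine space over $k$, on which $\G^0_N$ is generated by
$$P_j=F_j(Z)+\sum\bar c\,Z^BU^{(n_j-|B|)v_\sigma}.$$
The coefficients $\bar c$ are those of $P^v_j$. We distinguish three cases.

{\bf(A)} $v_\sigma=0$. Then $v\in\Z^m$ and $P_j=P^v_j(Z,1,\dots,1)$. The projection to $\A^e_k$ is smooth, so Lemma \ref{rational} applies to the image of $y_0$. It shows that $v$ is solvable, a contradiction.

{\bf(B)} $0<|v_\sigma|<1$. The $P_j$ are homogeneous for the positive weights $|v_\sigma|$ on $Z$ and $1$ on $U$. Over $\Omega$ the singular locus is thus non-empty, closed, and stable under an action of $\mathbb G_m$ with positive weights. So it contains the origin. But some $P_j$ has a term of degree $|B|+(n_j-|B|)|v_\sigma|<n_j$, a contradiction. Cases (A) and (B) prove i).

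{\bf(C)} $|v_\sigma|=1$ and $k$ is perfect. Now the $P_j$ are forms of degree $n_j$. A geometric point at $y_0$ lies in $\LL(P)$, and the initial forms there are the $P_j$. By P2), $\tau(y_0)$ is at least the codimension of $\LL(P)$.

Suppose that this codimension is at most $e$. As $\LL(P)\cap\{U=0\}=0$, the space $\LL(P)$ is the graph of a linear map $L$, and $P_j=F_j(Z-L(U))$. Here $L\ne0$. Choose a vector $\mathbf e_i$ of the standard basis with $L(\mathbf e_i)\ne0$. Since $\LL(F)=0$, some $P_j-F_j$ remains non-zero after setting $U_l=0$ for all $l\ne i$. Thus $v_\sigma=\mathbf e_i$, and $v\in\Z^m$. Moreover $P^v_j(Z,1,\dots,1)=F_j(Z-\lambda)$ for a unique $\lambda\in\bar k^e$. Being Galois invariant, $\lambda$ lies in $k^e$. Again $v$ is solvable, a contradiction.
\end{proof}

When the vertex differs from $h$ only in non-exceptional directions, the bound does not depend on $\Sigma$.

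\begin{corollary}\label{log}
Let $s$ be the least common denominator of $h$. Suppose that $\Delta(z)$ has a non-solvable vertex $v$ with $v_i=h_i$ at all exceptional coordinates and $|v|-|h|<1/s$. Then the lifting of every combinatorial resolution of $\M$ leaves no singular point over $x$.
\end{corollary}

\begin{proof}
A non-exceptional coordinate has degree one in each chart, and $|h_\sigma|\le1-1/s$. So $|v_\sigma|<1$ by (\ref{degree}).
\end{proof}

\section{At the bound and beyond.}\label{s7}

\begin{parrafo}
We first show that $\varepsilon_\Sigma$ cannot be replaced by a larger number. The examples are given for $e=1$. For larger $e$, add variables $z_2,\dots,z_e$ and generators $z_2W,\dots,z_eW$.
\end{parrafo}

\begin{theorem}\label{sharp}
Let $k$ be any field, let $h\in\Q^r_{\ge0}$ with $r\geq1$, and let $\Sigma$ be a combinatorial resolution of the monomial algebra $u^h$ on $\Spec k[z,u_1,\dots,u_r,y]$. Let $\rho\ge\varepsilon_\Sigma(0)$ be rational. Then there are a hypersurface and a sequence {\rm(\ref{seq})} such that $\Sing(\G_r)$ lies in a chart of this form, and:
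\begin{enumerate}
\item[i)] the tight monomial algebra is $u^h$, and the defect at the origin is $\rho$;
\item[ii)] the lifting of $\Sigma$ leaves a singular point over the origin;
\item[iii)] if $\rho>\varepsilon_\Sigma(0)$, then $\tau=1$ at that point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\sigma,i)$ attain the minimum in (\ref{eps}). Choose $n$ divisible by $6$ with $nh$ and $n\rho$ integral, and an integer $M>n\max(1,\rho)$. Start with the hypersurface
$$z^n+(u_1\cdots u_r)^n\,u^{nh}\,(u_i^{n\rho}+y^M)$$
in degree $n$. As $n$ is not a prime power, $\binom nb\ne0$ in $k$ for some $0<b<n$. The $b$-th Hasse derivative in $z$ shows that the singular locus lies in $z=0$, and (H) follows. For the same reason, no polynomial $Z^n+G(U)$ equals $(Z-\lambda)^n$ with $\lambda\ne0$. By Lemma \ref{compare}, the slope of $z$ computes $\Hord$ at all points considered below.

Blow up $\{z=u_1=0\},\dots,\{z=u_r=0\}$ in turn, passing each time to the chart $z/u_l$, which contains the singular locus. At the generic point of the $l$-th center, $\Hord=h_l+1$. We arrive at
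$$f=z^n+u^{nh}(u_i^{n\rho}+y^M),$$
with tight monomial algebra $u^h$. The origin is singular, since $\varepsilon_\Sigma(0)=1-|h|$ when $|h|<1$. There $\Hord=|h|+\rho$, which proves i).

At the origin of the chart $\mathcal U_\sigma$, the three terms of the transform of $f$ have degrees $n$, $\ n(|h_\sigma|+\rho\deg_\sigma(u_i))$, and more than $n$. The second degree is at least $n$, and exceeds $n$ if $\rho>\varepsilon_\Sigma(0)$. This gives ii) and iii).
\end{proof}

At the bound itself, the problem that remains can be arbitrary. Recall that every Rees algebra has the same integral closure as one of the form $\calo[JW^b]$.

\begin{proposition}\label{universal}
Let $J$ be a non-zero ideal on a connected excellent regular scheme $Y$, and let $n>b\ge1$. There is a sequence {\rm(\ref{seq})} of length one, starting from $Y\times\A^2$, such that $\G_1$ has defect $b/n$ at all singular points, and such that $\G_1$ has a resolution if and only if $\calo_Y[JW^b]$ has one.
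\end{proposition}

\begin{proof}
Let $\G$ be generated by $zW$, $u^2W$ and $u^{2n-b}JW^n$, and blow up $\{z=u=0\}$. The slope of $z$ at the generic point of this center is $2-b/n$. This is not an integer, so it equals $\Hord$. Near its singular locus, $\G_1$ is generated by
$$zW,\qquad uW,\qquad u^{n-b}JW^n,$$
and the tight monomial algebra is $u^{1-b/n}$. Along $\Sing(\G_1)$ we have $\tau\ge2$. Hence $\Hord=1$ and $\rho=b/n$.

The singular locus of $\G_1$ is that of $\calo_Y[JW^b]$, placed in $Y=\{z=u=0\}$, and the two algebras have the same permissible centers. After a blow-up, the singular locus lies in the strict transform of $Y$. Along it the generators keep their shape, with $J$ replaced by its transform. So the permissible sequences and singular loci correspond at every stage.
\end{proof}

In this example $b/n$ is exactly $\varepsilon_\Sigma$, and it tends to $0$ as $n$ grows.

There is also a natural borderline case in which one more blow-up suffices. For $n=p$ it should be compared with the case $\omega=0$ of \cite{CP}.

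\begin{proposition}
In the setting of \ref{local}, let $e=1$ and $\G=R[fW^n]$ with $n\ge2$. Assume that $nh\in\Z^m$ and that $f\equiv u^{nh}y$ modulo $z$, where $y$ is a non-exceptional coordinate. Then $\Sing(\G_N)$ is a permissible center, possibly empty, and its blow-up completes a resolution.
\end{proposition}

\begin{proof}
After multiplying $f$ and $y$ by units, $f$ is the sum of $z^n+u^{nh}y$ and of \emph{middle terms} $c\,z^bu^A$ with $0<b<n$. If $h\in\Delta(z)$, it is a vertex, and it is not solvable because $P^h(0,U)=0$. Otherwise $h+\frac1n\mathbf e_y$ is a vertex, and it is not integral. Since $s$ divides $n$, Corollary \ref{log} applies unless $s=n$.

Assume $s=n$. Then $(n-b)h$ is not integral for $0<b<n$. So the exponent of each middle term exceeds $(n-b)h$ in some exceptional coordinate. Let $x'\in\Sing(\G_N)\cap\mathcal U_\sigma$ lie over $x$. All middle terms then vanish on the intersection of the hypersurfaces of $E_N$ through $x'$. If $x'\notin\Supp\M_N$, the transform of $f$ restricts there to $z_\sigma^n+(\text{unit})\,y$. This has order at most one, which is impossible.

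Thus $x'\in\Supp\M_N$, and $z_\sigma(x')=0$ by Lemma \ref{lift}. We drop the index $\sigma$. Let $J$ index the coordinates which vanish at $x'$ and have positive exponent. Then $|h_J|<1$, while restriction to $z=0$ gives $n|h_J|+1\ge n$. So $n|h_J|=n-1$. Each middle term has degree at least $\lceil(n-b)|h_J|\rceil=n-b$ in $u_J$. Hence $C=\{z=u_J=y=0\}$ is permissible at $x'$, and the initial form there is
$$\Phi=Z^n+c\,U_J^{nh_J}Y+\Psi(Z,U_J),\qquad c\neq0,\quad\Psi(Z,0)=0.$$

Let $(a_Z,a_U,a_Y)\in\LL(\Phi)$. The coefficient of $Y$ gives $a_U=0$. Setting $U_J=0$ gives $a_Z=0$, and then $a_Y=0$. By Lemma \ref{near}, the blow-up of $C$ has no singular point over $x'$. By properness it has none over a neighborhood of $x'$, so $\Sing(\G_N)=C$ there.
\end{proof}

\appendix
\part{Proofs of the Main Theorems.}

\section{Proof of Main Theorem 1.}

\begin{parrafo}
The point is to adapt a compatible frame to an arbitrary permissible center. In the next two lemmas, $C$ is an irreducible permissible center through $x$, with generic point $\xi$. We write $R=\calo_{V,x}$ and $D=\calo_{C,x}$.
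\end{parrafo}

\begin{lemma}\label{step1}
If there is a frame at $x$ compatible with $\M$, then there is one with $I(C)=\id{z,u_I}$ for some $I$.
\end{lemma}

\begin{proof}
Since $\T_xC\subset\LL_x$ meets $\{U=0\}$ trivially, $u$ generates the maximal ideal of $D$. As $C$ has normal crossings with $E$, there is a set $J$, containing all exceptional coordinates that do not vanish on $C$, such that $u_J$ is a regular system of parameters of $D$. Let $I$ be its complement. By subtracting elements of $\id{u_J}$ from the non-exceptional $u_i$, $i\in I$, we may assume that $u_I$ vanishes on $C$. In the same way we find $y\equiv z$ modulo $\id{u_J}$ with $I(C)=\id{y,u_I}$. If $h=0$, the frame $(y,u)$ will do.

Otherwise we claim that the images of the $z_i$ lie in $u^{\lceil h\rceil}D$. Restrict $\G$ to $R_1=R/\id{u_I}$. There $(z,u_J)$ is a frame and $y$ has infinite slope. Fix $l$ with $h_l>0$. In $R_1/\id{u_l}$ the slope of $z$ is also infinite, by (\ref{star}). By Lemma \ref{compare} i), $z$ and $y$ generate the same ideal in that ring. If $l\in I$, this says that $z$ vanishes on $C$, and the claim holds.

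If $l\in J$, consider the prime $\mathfrak p=\id{z,u_l}=\id{y,u_l}$ of $R_1$. At $\mathfrak p$, the system $(z,u_l)$ is a frame by Remark \ref{frames} (3), and its slope is at least $h_l$ by (\ref{star}). Lemma \ref{compare} i) shows that the $z_i$ have order at least $\lceil h_l\rceil$ in $D_{\id{u_l}}$. The claim follows, as $D$ is factorial.

We can therefore subtract multiples of $u^{\lceil h\rceil}$ from the $z_i$ so that they vanish on $C$. This preserves (\ref{star}).
\end{proof}

\begin{lemma}\label{step2}
If $\Hord(\xi)<\infty$, the frame in Lemma \ref{step1} can be chosen with $\delta_I=\Hord(\xi)$.
\end{lemma}

\begin{proof}
Suppose $\delta=\delta_I<\Hord(\xi)$. Give weight $\delta$ to $z$ and weight $1$ to $u_I$. The graded ring of $R$ is $D[Z,U_I]$. Let $P_j$ be the class of $f_j$ in weight $n_j\delta$, and set $F^D_j=P_j(Z,0)$. These forms lift the $F_j$. By Lemma \ref{compare} ii), applied at $\xi$, the number $\delta$ is an integer and
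$$P_j=F^D_j(Z-\lambda).$$
Here the $\lambda_i$ are forms of degree $\delta$ in $U_I$ over the fraction field of $D$, not all zero.

Let $\pi$ be a prime element of the factorial ring $D[U_I]$. Set $h_\pi=h_l$ if $\pi$ is associated to $U_l$ (for $l\in I$) or to $u_l$ (for $l\notin I$), and $h_\pi=0$ otherwise. By (\ref{star}), the coefficient of $Z^B$ in $P_j$ has $\pi$-adic value at least $(n_j-|B|)h_\pi$. Let $c$ be the least value of the $\lambda_i$, and suppose $c<h_\pi$. Reducing $\pi^{-cn_j}P_j(\pi^cZ)$ modulo $\pi$ gives
$$F^D_j(Z)=F^D_j(Z-\bar\lambda),\qquad\bar\lambda\ne0,$$
over the residue field of $\pi$. This contradicts P1). So $c\ge h_\pi$ for every $\pi$.

Thus $\lambda$ has coefficients in $D$, and it is the class of some $\theta\in R^e$ whose entries lie in $\id{u_I}^\delta$ and are divisible by $u^{\lceil h\rceil}$. Set $z'=z-\theta$. Then $(z',u)$ is a compatible frame and $I(C)=\id{z',u_I}$. The class of $f_j$ is now $F^D_j(Z')$, so $\delta_I$ has increased. The values of $\delta_I$ below $\Hord(\xi)$ are integers, so finitely many steps suffice.
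\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
We use induction on $r$. For $r=0$ there is nothing to prove. Let $\M$ be the tight monomial algebra at stage $r$, let $C$ be the next center, and let $\M_1$ be the new tight monomial algebra. Take $x'\in\Sing(\G_{r+1})\cap\Supp\M_1$, with image $x$. If $x\notin C$, the induction hypothesis applies. So assume $x\in C$.

If $x\in\Supp\M$, there is a compatible frame at $x$ by induction. Otherwise the new exponent is positive, so $\Hord(\xi)>1$ and $\tau(\xi)=e$. By Corollary \ref{semi}, $\tau(x)=e$. Since $E_r$ is transversal at $x$, there is a frame by Remark \ref{frames} (1), and it is compatible because $h=0$.

By Lemmas \ref{step1} and \ref{step2}, we may assume that $I(C)=\id{z,u_I}$ and that $\delta_I-1$ is the new exponent. Proposition \ref{transform} then gives a frame at $x'$ compatible with $\M_1$.
\end{proof}

\section{Proof of Main Theorem 2.}

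\begin{proof}[Proof of Theorem \ref{MT2}]
The lifting commutes with localization on $V$. Over $\Spec\calo_{V,x}$ its centers are empty unless $x\in\Sing(\G)\cap\Supp\M$. At such a point they are the permissible centers of the local sequence, by Lemma \ref{lift}. This proves (1).

Suppose first that $x\notin\Supp\M$. Then $\varepsilon_\Sigma(x)=1\le\Hord(x)=\rho(x)$, so the hypothesis of (2) does not hold. In (3) we have $\Hord(x)=1$. As $k(x)$ is perfect, $\LL_x$ is defined over $k(x)$. If $\tau(x)=e$, lifts of its linear equations would have slope greater than one. Hence $\tau(x)>e$.

Suppose now that $x\in\Supp\M$. By Corollary \ref{finite} and Proposition \ref{clean}, there is a compatible frame with a non-solvable vertex $v$ such that $|v|\le\Hord(x)$. So $v-h$ has non-negative coordinates, whose sum is at most $\rho(x)$. By (\ref{degree}) and (\ref{eps}), in each chart of the last stage,
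$$|v_\sigma|\ \le\ |h_\sigma|+\rho(x)\max_i\deg_\sigma(u_i)\ \le\ |h_\sigma|+\frac{\rho(x)}{\varepsilon_\Sigma(x)}\,\big(1-|h_\sigma|\big).$$
The right side is less than $1$ in case (2), and at most $1$ in case (3). Theorem \ref{vertex} gives both assertions about the points over $x$.

Finally, the image of $\Sing(\G_N)$ is a closed subset of $\Sing(\G)$. If it contains no closed point, it is empty.
\end{proof}

\end{document}
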